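\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal zero estimate for arithmetic progressions\\ on abelian varieties
\thanks{2020 Mathematics Subject Classification: 14K12, 14L10, 11J95}}
\author{Claude}
\date{Autonomous unpublished manuscript}
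\maketitle

\begin{abstract}
Zero estimates bound the number of consecutive terms of an arithmetic
progression which can lie on a divisor $D$ of an abelian variety, unless the
whole progression does. For a principal polarization $\Theta$ in dimension $g$
and $D\sim d\Theta$, the known bounds are at least $g!\,d^g$. It is proved here
that the exact bound is $(d+1)^g-1$. In particular, a theta divisor containing
$2^g$ consecutive terms of a progression contains all of them.

Examples show that the bound is attained for all $g$ and $d$. The estimate is
extended to all connected commutative algebraic groups. On abelian varieties
it is also proved for orders of contact, for $p$-adic discs and for very general
subgroups of any rank.
\end{abstract}

\section{Introduction}

A linear recurrence of order $N$ with $N$ consecutive zeros vanishes
identically. In geometric terms, this determines how many consecutive terms of
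a progression $x+na$, $n\in\Z$, can lie on a hypersurface of a commutative linear
group. For the other commutative algebraic groups, and first of all for abelian
varieties, the same question is the basic case of the zero estimates of
transcendence theory.

Such estimates were established by Masser and W\"ustholz \cite{MW}. Moreau
\cite{Mo} gave geometric proofs, Philippon \cite{Ph} obtained the general form
with multiplicities, and Nakamaye \cite{Na} refined it. These proofs intersect
translates of the given divisor $D$ and conclude by B\'ezout's theorem, so
they lead to bounds no smaller than the degree. If $(A,\Theta)$ is a principally
polarized abelian variety of dimension $g$ and $D\sim d\Theta$, the degree is
$D^g=g!\,d^g$. On the other hand, linear algebra only provides a divisor through
$d^g-1$ given points. Thus the exponent of $d$ is known to be right, but the
constant is in doubt by a factor of at least $g!$. We know of no earlier determination
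of it, even for theta divisors.

We solve this problem for progressions:

\begin{thm}\label{main}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed
field $k$, $D$ a nonzero effective divisor and $M$ an ample divisor on $A$. Set
\[
N=\frac{(D+M)^g}{g!},
\]
and let $x,a\in A(k)$.
\begin{enumerate}
\item If $x+na\in D$ for $N$ consecutive integers $n$, then $x+\Z a\subset D$.
\item If $k=\C$, $u\in\Lie A$, and the curve $t\mapsto x+\exp(tu)$ meets $D$
with multiplicity $\ge N$ at $t=0$, then this curve lies on $D$.
\item Let $k=\overline\Q_p$ with $p$ odd. Assume that $A$ and $a$ are defined
over $\Q_p$, that $A$ has good reduction and that $a$ reduces to the origin. If
$x+na\in D$ for more than
\[
N-1+\frac{N-2}{p-2}
\]
integers $n$, consecutive or not, then $x+\Z a\subset D$.
\end{enumerate}
\end{thm}

For $D\sim d\Theta$ and $M=\Theta$ one has $N=(d+1)^g$. This number cannot be
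lowered in (i):

\begin{prop}\label{sharp}
For all $g,d\ge1$ and over every algebraically closed field there exist a
principally polarized abelian variety $(A,\Theta)$ of dimension $g$, an effective
divisor $D\sim d\Theta$ and a point $a\in A$ such that $na\in D$ if and only if
$(d+1)^g$ does not divide $n$.
\end{prop}

The bound is also asymptotically sharp for each fixed $(A,\Theta)$ and each $a$
generating a dense subgroup, since $(d+1)^g=h^0(d\Theta)+O(d^{g-1})$.
Part (i) has a counterpart on every connected commutative group, which is again
sharp (Theorem~\ref{groups} and Example~\ref{ex!1}).

For the theta divisor of a product of elliptic curves, (i) contains the theorem
of Crittenden and Vanden Eynden \cite{CV}, conjectured by Erd\H os, that $g$
residue classes which cover $2^g$ consecutive integers cover $\Z$. The proofs of
that theorem by Sun \cite{Sun} and by Balister et al.\ \cite{BB} use an
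exponential sum with $2^g$ terms. In our argument the corresponding role is played by
the theta functions of the second order.

We do not determine the optimal constant for an arbitrary subgroup of rank
$\ge2$. For very general subgroups, however, (ii) gives the asymptotically
optimal bound in every rank, with no condition on the position of the points:

\begin{cor}\label{general}
Let $A$ be a complex abelian variety of dimension $g\ge1$, $M$ an ample divisor and
$\Gamma\subset A$ the subgroup generated by $r$ very general points. Then every
effective divisor $D$ meets every coset of $\Gamma$ in fewer than $(D+M)^g/g!$
points.
\end{cor}

Section~\ref{translates} contains the two statements on translates of a divisor
on which everything rests. Theorem~\ref{main} is deduced from them in
Section~\ref{proof}. In Section~\ref{conseq} we prove Corollary~\ref{general}, the
interpolation estimate matching (i), and a bound on rational points which follows
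from (iii). Section~\ref{exa} is devoted to examples, the first of which proves
Proposition~\ref{sharp}.

\paragraph{Notations and conventions} Algebraic groups are smooth and, unless
otherwise stated, defined over an algebraically closed field $k$ of arbitrary
characteristic. We write $t_a$ for the translation by $a$ and $\sim$ for
numerical equivalence; $z\in D$ means that $z$ is in the support of $D$. ``Very
general'' means outside a countable union of proper closed subsets. For the
following facts see \cite{Mu}. If $M$ is an ample line bundle on an abelian variety
$A$, then $h^0(M)=\chi(M)=M^g/g!$, the higher cohomology of $M$ vanishes, and
$\phi_M\colon b\mapsto t_b^*M\otimes M^{-1}$ is an isogeny onto $\Pic^0A$. An
effective line bundle is nef, and it is ample if its Euler characteristic is
nonzero.

\section{Translates of a divisor}\label{translates}

The translates of a divisor are not linearly equivalent, but they become so
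when a suitable translate of $M$ is added to each of them. This device goes back
to the embedding theorem of Lefschetz. It underlies the continuous global
generation of Pareschi and Popa \cite{PP}, and Marcucci and Pirola \cite{MP} used
it to count points of order two on theta divisors. We combine it with the
triangular criterion for linear independence.

Let $G$ be a connected commutative algebraic group. By Chevalley's theorem there is an
exact sequence
\[
0\to H\to G\overset{\pi}{\to}A\to0,
\]
with $H$ connected linear and $A$ an abelian variety. The torsor $\pi$ is Zariski
locally trivial, and $H$ is isomorphic to an open subset of an affine space, so
$\pi^*\colon\Pic A\to\Pic G$ is onto. Hence every effective divisor $D$ of $G$ is
the divisor of a section $s\in H^0(G,\pi^*L)$, for some line bundle $L$ on $A$. The
group $H$ acts rationally on $H^0(G,\pi^*L)$, so the translates of $s$ by $H$ span a space
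$W$ of finite dimension. We fix an ample line bundle $M$ on $A$ and set
\begin{equation}\label{invariants}
\rho=\dim W,\qquad N=\chi(L\otimes M).
\end{equation}
If $G=A$, then $\rho=1$ and $N$ is as in Theorem~\ref{main}. If $G$ is a torus, then
$N=1$ and $\rho$ is the number of monomials of $s$.

\begin{prop}\label{ladder}
Let $x_1,\dots,x_m$ and $a_1,\dots,a_m$ be points of $G$ such that
\[
x_j+a_i\in D\quad\text{for } i<j,\qquad x_i+a_i\notin D\quad\text{for all } i.
\]
Then $m\le\rho N$.
\end{prop}

\begin{proof}
The functions $h\mapsto\lambda(t_h^*s)$, for $\lambda\in W^*$, form a
$\rho$-dimensional subspace $C\subset k[H]$, stable under translations. Let
$\sE\subset\pi_*\Oh_G$ be the vector bundle of rank $\rho$ associated with the
torsor $\pi$ and the $H$-module $C$. For a line bundle $L'$ on $A$, the space
$H^0(A,L'\otimes\sE)$ consists of the sections $\sigma$ of $\pi^*L'$ such that,
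for every $z\in G$, the function $h\mapsto\sigma(z+h)$ belongs to
$C\otimes L'_{\pi(z)}$. The section $s$ has this property. The property is
preserved by translations of $G$ and by multiplication with sections pulled back
from $A$.

Since $H$ is commutative, $C$ has a filtration whose quotients are characters.
The associated line bundles correspond to extensions of $A$ by $\mathbb G_m$, so
they lie in $\Pic^0A$ \cite[Ch.~VII]{Se}. Thus $\sE$ is an iterated extension of
elements of $\Pic^0A$. From $H^0(L\otimes\sE)\ne0$ it follows that $L$ is nef, and
therefore
\begin{equation}\label{dimension}
h^0(A,L\otimes t_c^*M\otimes\sE)=\rho N\qquad\text{for all } c\in A.
\end{equation}
(For $G=A$ one simply has $\sE=\Oh_A$.)

Fix a nonzero section $\tau$ of $M$. Choose $b_i\in A$ with
$\phi_M(b_i)=-\phi_L(\pi(a_i))$, and then $c\in A$ such that $\tau$ vanishes at
none of the points $\pi(x_i)+b_i+c$. By the theorem of the square,
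\[
t_{\pi(a_i)}^*L\otimes t_{b_i+c}^*M\cong L\otimes t_c^*M .
\]
So all the sections
\[
\sigma_i=t_{a_i}^*s\cdot\pi^*(t_{b_i+c}^*\tau),\qquad i=1,\dots,m,
\]
can be regarded as elements of $H^0(A,L\otimes t_c^*M\otimes\sE)$. We have
$\sigma_i(x_j)=0$ for $i<j$ and $\sigma_i(x_i)\ne0$. Hence the $\sigma_i$ are linearly
independent, and (\ref{dimension}) gives $m\le\rho N$.
\end{proof}

\begin{cor}\label{density}
Let $\Gamma\subset G(k)$ be a subgroup and $x\in G$ a point such that the set
$Z=\{\gamma\in\Gamma: x+\gamma\notin D\}$ is nonempty. Then $\Gamma$ is a union of at most
$\rho N$ translates of $Z$. In particular $|Z|\ge|\Gamma|/(\rho N)$ if $\Gamma$ is
finite.
\end{cor}

\begin{proof}
Fix $z\in Z$. As long as it is possible, choose $\gamma_j\in\Gamma$ outside
$\bigcup_{i<j}(Z+\gamma_i-z)$. Proposition~\ref{ladder} applies to
$x_j=x+\gamma_j$ and $a_i=z-\gamma_i$, so the process stops after at most $\rho N$
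steps.
\end{proof}

For $\Gamma=A[n]$ and $D=\Theta$ a stronger, sharp inequality is due to Pareschi and
Salvati Manni \cite{PS} for $n=2$, and to Pareschi \cite{Pa} in general. For arbitrary finite
subgroups Corollary~\ref{density} is optimal (Example~\ref{ex!2}).

We next prove an infinitesimal analogue of Proposition~\ref{ladder}. Let $R$ be
either an algebraically closed field or a complete discrete valuation ring with
algebraically closed residue field. Denote by $K$ its field of fractions and by
$\kappa$ its residue field. Let $\sA$ be an abelian scheme over $R$, let $o$ be the origin
of the closed fibre, and set $B=\Oh_{\sA,o}$. The zero section gives an evaluation
map $B\to R$, written $f\mapsto f(0)$. An element $u\in\Lie\sA$ defines an
invariant vector field, hence an $R$-derivation $\partial$ of $B$.

\begin{prop}\label{jets}
Let $D$ be an effective divisor and $M$ an ample line bundle on $\sA_K$, and set
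$N=\chi(\Oh(D)\otimes M)$. Let $f\in B$ be a local equation of the closure of $D$ in $\sA$,
and put $c_n=(\partial^nf)(0)$. Then the ideal of $R$ generated by all the $c_n$,
$n\ge0$, is generated by some $c_m$ with $m\le N-1$.
\end{prop}

\begin{proof}
Since $\sA$ is regular, the closure of $D$ is the divisor of a section $s$ of a
line bundle $\sL$, and $M$ extends to a line bundle $\sM$. The restriction
$\sM_\kappa$ is effective by semicontinuity and has nonzero Euler characteristic, so
it is ample. The map $\sA(R)\to\sA(\kappa)$ is onto. Replacing $\sM$ by a translate, which
does not affect $N$, we may therefore assume that $\sM_\kappa$ has a section which does not vanish
at $o$.

Let $p_1,\mu\colon\sA\times_R\Spec B\to\sA$ be the first projection and the sum, and
set
\[
\sN=p_1^*(\sL\otimes\sM)\otimes\mu^*\sL^{-1}.
\]
On the fibre over the closed point of $\Spec B$, the bundle $\sN$ restricts to $\sM_\kappa$. As
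$H^1(\sM_\kappa)=0$, every section of $\sM_\kappa$ lifts to a section of $\sN$. So $\sN$
has a section $\tau$ which does not vanish at $(o,o)$. By flat base change,
\[
\mu^*s\cdot\tau\in H^0\bigl(p_1^*(\sL\otimes\sM)\bigr)
=H^0(\sA,\sL\otimes\sM)\otimes_RB,
\]
and $H^0(\sA,\sL\otimes\sM)$ is a free $R$-module of rank $N$. Trivialize $\sL$ and
$\sM$ at $o$, so that $s$ corresponds to $f$. In the local ring of $\sA\times_R\sA$ at $(o,o)$ we obtain an identity
\begin{equation}\label{addition}
f(z+y)\,h(z,y)=\sum_{\nu=1}^N\alpha_\nu(z)\beta_\nu(y),
\end{equation}
where $\alpha_\nu,\beta_\nu\in B$ and $h$ is a unit.

Apply $\partial$ to (\ref{addition}) $i$ times in $z$ and $j$ times in $y$, and let
$F_{ij}\in R$ be the value of the result at $(0,0)$. The right hand side gives
\[
F_{ij}=\sum_{\nu=1}^N(\partial^i\alpha_\nu)(0)\,(\partial^j\beta_\nu)(0),
\]
so the matrix $(F_{ij})$ has rank $\le N$. Since $\partial$ is invariant, the left hand side gives
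\begin{equation}\label{leibniz}
F_{ij}\equiv h(0,0)\,c_{i+j}\pmod{c_0,\dots,c_{i+j-1}}.
\end{equation}

If all the $c_n$ vanish there is nothing to prove. Otherwise, let $m$ be the smallest
index such that $c_m$ generates the ideal. By (\ref{leibniz}) all the quotients
$F_{ij}/c_m$ belong to $R$. Their classes in $\kappa$ are zero for $i+j<m$ and
nonzero for $i+j=m$. Hence $\det(F_{ij})_{0\le i,j\le m}\ne0$, and $m+1\le N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We treat the three statements in turn. In (ii) and (iii) we replace $D$ by
$t_x^*D$, which leaves $N$ unchanged, and assume $x=0$.

\subsection{The case of consecutive terms}

Statement (i) is the case $G=A$ of the following result.

\begin{thm}\label{groups}
Let $D$ be an effective divisor on a connected commutative algebraic group $G$, let
$\rho$ and $N$ be as in {\rm(\ref{invariants})}, and let $x,a\in G$. If $x+na\in D$ for $\rho N$
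consecutive integers $n$, then $x+\Z a\subset D$.
\end{thm}

\begin{proof}
Suppose that some term of the progression is not on $D$, and take one whose index is nearest to the
given block of indices. After renumbering the terms, and changing the sign of $a$ if
necessary, we have
\[
x\notin D,\qquad x+na\in D\quad\text{for }1\le n\le\rho N.
\]
For $0\le i,j\le\rho N$ put $x_j=x+ja$ and $a_i=-ia$. Then $x_j+a_i=x+(j-i)a$ lies on $D$
if $i<j$, and does not if $i=j$. This contradicts Proposition~\ref{ladder}, since
there are $\rho N+1$ indices.
\end{proof}

\subsection{The case of one-parameter subgroups}

Apply Proposition~\ref{jets} with $R=\C$. By Taylor's formula,
\begin{equation}\label{taylor}
f(\exp(tu))=\sum_{n\ge0}c_n\frac{t^n}{n!}.
\end{equation}
The assumption of (ii) is that $c_0=\dots=c_{N-1}=0$. Then all the $c_n$ vanish, so
$\exp(tu)\in D$ for small $t$, and for all $t$ by analytic continuation. This proves (ii).

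\subsection{The $p$-adic case}

Here we follow Skolem's method. We use Strassmann's theorem \cite[Ch.~4]{Ca}: if
$\sum e_\ell T^\ell$ is a nonzero power series over a complete nonarchimedean field with
$e_\ell\to0$, then its number of zeros in the valuation ring is at most the largest
$\ell$ for which $|e_\ell|$ is maximal.

Choose a finite extension of $\Q_p$ over which $D$ and $M$ are defined. Let $K$ be the
completion of its maximal unramified extension, $R$ the valuation ring of $K$, and $v$ the
valuation normalized by $v(p)=1$. Let $\sA_0$ be the abelian scheme over $\Z_p$ with
generic fibre $A$, and $\sA$ its base change to $R$. Since $p$ is odd, the exponential is
an isomorphism of $p\Lie\sA_0$ onto the kernel of the reduction map of $A(\Q_p)$. So
$a=\exp(pu)$ for some $u\in\Lie\sA_0$.

Define $f$ and the $c_\ell$ as in Proposition~\ref{jets}. Formula (\ref{taylor}) holds as an
identity of formal series, and so does its analogue for each formal coordinate of $\sA$
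along the zero section. The latter shows that the coordinates of $\exp(pTu)$ lie in $pR[[T]]$ and have coefficients
tending to zero. We may therefore substitute them in the expansion of $f$, and we obtain
\[
f(na)=\sum_{\ell\ge0}e_\ell n^\ell\quad\text{for all }n\in\Z,
\qquad\text{where } e_\ell=\frac{c_\ell\,p^\ell}{\ell!}.
\]
The point $na$ reduces to $o$, so it lies on $D$ if and only if $f(na)=0$.

Assume that $\Z a\not\subset D$, so that the $c_\ell$ are not all zero. By
Proposition~\ref{jets}, the minimum of $v(c_\ell)$ is attained at an index $m\le N-1$. Let
$\ell$ be the largest index for which $v(e_\ell)$ is minimal. From $v(e_\ell)\le v(e_m)$ and
$v(c_\ell)\ge v(c_m)$ we get
\[
\ell-v(\ell!)\le m-v(m!)\le N-1.
\]
If $\ell\ge1$, then $v(\ell!)\le(\ell-1)/(p-1)$, and so
\[
\ell\le N-1+\frac{N-2}{p-2}.
\]
This also holds for $\ell=0$, because $D\ne0$ implies $N>\chi(M)\ge1$. Statement (iii) now
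follows from Strassmann's theorem. \qed

\section{Consequences}\label{conseq}

\subsection{Very general subgroups}

We prove Corollary~\ref{general}. Since $D$ may be translated, it is enough to consider
the coset $\Gamma$ itself, and we may assume $D\ne0$. For $n\in\Z^r$ and $\gamma\in A^r$ write
$n\cdot\gamma=\sum n_i\gamma_i$.

Fix the numerical class of $D$, hence also $N$, and let $P$ be the projective scheme
parametrizing the effective divisors in this class. For a subset $\Sigma\subset\Z^r$ with $N$ elements, let
$Z_\Sigma\subset A^r$ be the set of $\gamma$ such that some divisor of $P$ contains
$n\cdot\gamma$ for all $n\in\Sigma$. It is closed, because $P$ is projective. There are
countably many classes and countably many sets $\Sigma$, so it suffices to show that $Z_\Sigma\ne A^r$.

Suppose that $Z_\Sigma=A^r$. As $A$ has only countably many abelian subvarieties, there is
$u\in\Lie A$ such that $\exp(\C u)$ is Zariski dense. Choose a linear form
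$\lambda(n)=\sum\lambda_in_i$ with integer coefficients which is injective on $\Sigma$. For every
$\nu\ge1$ the point with coordinates $\gamma_i=\exp(\lambda_iu/\nu)$ is in $Z_\Sigma$. So there
is a divisor $D_\nu\in P$ with
\[
\exp(\lambda(n)u/\nu)\in D_\nu\qquad\text{for all } n\in\Sigma.
\]
A subsequence of the $D_\nu$ converges to some $D_\infty\in P$. A local equation of the
universal divisor at $(0,D_\infty)$ provides equations $f_\nu$ of these divisors, which converge
uniformly near $0$ to an equation $f_\infty$ of $D_\infty$. The function $f_\nu(\exp(tu))$
vanishes at $N$ distinct values of $t$, all tending to $0$. By Hurwitz's theorem,
$f_\infty(\exp(tu))$ vanishes to order $\ge N$ at $t=0$. Then $D_\infty$ contains the dense set
$\exp(\C u)$ by Theorem~\ref{main},~(ii), which is absurd. \qed

\subsection{Interpolation}

Interpolation estimates on commutative groups are due to Masser \cite{Ma}; see also
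\cite{FN}. For progressions one again obtains the optimal main term.

\begin{prop}\label{interp}
Let $L$ and $M$ be ample line bundles on an abelian variety $A$, and assume that $\Z a$ is Zariski dense
in $A$. Then any $\chi(L)$ consecutive terms of a progression $x+na$ impose independent
conditions on $H^0(L\otimes M)$.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_m$ be a basis of $H^0(L)$, and put $f_i=s_i/s_1$. We may take the terms to be $x+ja$,
$0\le j<m$. By density, the fixed field of the automorphism $t_a^*$ of $k(A)$ is $k$. The $f_i$ are linearly independent
over this field, so their Casorati determinant $\det(t_{ja}^*f_i)$ is nonzero. Hence for general
$y\in A$ the given points impose independent conditions on $H^0(t_y^*L)$.

Let $\tau$ be a nonzero section of $M$. Since $\phi_L$ and $\phi_M$ are isogenies, the identity component of
\[
\{(y,b)\in A\times A:\phi_L(y)+\phi_M(b)=0\}
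\]
maps onto both factors. For a general point $(y,b)$ of this component, $y$ is as above and $t_b^*\tau$
vanishes at none of the given points. Multiplication by $t_b^*\tau$ maps $H^0(t_y^*L)$ into
$H^0(L\otimes M)$, and the statement follows.
\end{proof}

Thus, if $\Theta$ is a principal polarization, $d\ge2$ and $\Z a$ is dense, the evaluation of $H^0(d\Theta)$
at $m$ consecutive terms is surjective for $m\le(d-1)^g$ and injective for $m\ge(d+1)^g$.

\subsection{Rational points}

Theorem~\ref{main},~(iii) makes no assumption on the reduction of $D$. It can therefore be used in
Chabauty's method at any odd prime of good reduction of $A$.

\begin{cor}\label{points}
Let $A$ be an abelian variety over $\Q$ of dimension $g\ge1$, with $A(\Q)$ of rank $\le1$ and good reduction at an
odd prime $p$, and let $M$ be an ample divisor. Let $X\subset A$ be a closed subvariety, with reduction $X_p$. Assume that over $\overline\Q$
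the variety $X$ contains no translate of a nonzero abelian subvariety, and is a set-theoretic intersection of
divisors $D$ with $(D+M)^g/g!\le N$. Then
\[
\#X(\Q)\le\frac{p-1}{p-2}\,(N-1)\,\#X_p(\F_p).
\]
\end{cor}

\begin{proof}
The kernel of reduction in $A(\Q)$ is finitely generated, torsion free and of rank $\le1$, so it is
generated by one point $a$. Let $x\in X(\Q)$. The rational points with the same reduction as
$x$ are the points $x+na$. If $a=0$ there is only one of them, and $N\ge2$. If $a\ne0$, the closure of $x+\Z a$ contains a
translate of a nonzero abelian subvariety. So one of the divisors $D$ does not contain $x+\Z a$, and
Theorem~\ref{main},~(iii) applies to it. Summing over $X_p(\F_p)$ gives the bound.
\end{proof}

For instance, the subvarieties $W_d$ of a Jacobian are intersections of translates of the theta divisor, so for
them one can take $N=2^g$. Bounds of this type are due to Coleman \cite{Co} for curves, and to Caro and
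Pasten \cite{CP} for surfaces in rank $\le1$. Those bounds have the smaller main term $\#X_p(\F_p)$, but
they require $p$ to be large and impose conditions on $X_p$.

\section{Examples}\label{exa}

The examples below show to what extent the previous bounds are optimal.

\begin{ex}\label{ex!1}
Let $E$ be an elliptic curve, ordinary if the characteristic is positive, so that $E$ has points of every order.
Let $A=E^g$, with the product polarization $\Theta$. Put $q=d+1$. For $j=1,\dots,g$ choose a point
$a_j\in E$ of order $q^j$, and let $D_j$ be the divisor on $E$ formed by the $d$ points
\[
iq^{j-1}a_j,\qquad i=1,\dots,d.
\]
Set $a=(a_1,\dots,a_g)$ and $D=\sum\mathrm{pr}_j^*D_j\sim d\Theta$. We have $na_j\in D_j$ exactly when $n$ is
divisible by $q^{j-1}$ but not by $q^j$. Hence $na\in D$ exactly when $n$ is not divisible by $N=q^g$.
This proves Proposition~\ref{sharp}. For $d=1$ it is the familiar extremal system of residue classes for the theorem of
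\cite{CV}.

Now let $G=\mathbb G_m\times A$, fix $\rho\ge1$, and choose $w\in k^*$ of order $>\rho N$ or of infinite order. Multiply the equation of $D$ by
\[
\prod_{i=1}^{\rho-1}(z-w^{iN}),
\]
where $z$ is the coordinate of $\mathbb G_m$. The translates of the resulting section by $\mathbb G_m$ span
a space of dimension $\le\rho$. The section vanishes at $(w^n,na)$ for $1\le n\le\rho N-1$, and not for $n=0$. So
Theorem~\ref{groups} is sharp for all $\rho$, $g$ and $d$.
\end{ex}

\begin{ex}\label{ex!2}
Proposition~\ref{ladder} and Corollary~\ref{density} remain sharp for irreducible theta divisors. Let $C$ be a complex
hyperelliptic curve of genus $g$, and $\Delta$ its $g^1_2$. For a set $S$ of Weierstrass points with $|S|\le g+1$ and
$|S|\equiv g+1\pmod 2$, the divisor
\[
\eta_S=\sum_{w\in S}w+\frac{g-1-|S|}{2}\,\Delta
\]
is a theta characteristic with $h^0(\eta_S)=(g+1-|S|)/2$ \cite[Ch.~IIIa, \S6]{Mu2}. Fix a set $S_0$ of $g+1$
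Weierstrass points. The $\eta_S$ with $S\subset S_0$ form a coset of a subgroup of order $2^g$ of the Jacobian.
All of them lie on $\Theta=W_{g-1}$ except $\eta_{S_0}$. So $|Z|=1=|\Gamma|/N$.
\end{ex}

\begin{ex}\label{ex!3}
Let $C$ be a complex curve of genus $2$, embedded in its Jacobian as a theta divisor by means of a Weierstrass point
$w$. Here $N=4$. For $z\in C$ and $a=z-w$, the three consecutive terms $-a,0,a$ lie on $C$. If $z$ is very general,
then $\Z a$ is dense, so (i) is sharp in this case even for dense progressions.

The holomorphic differentials of $C$ vanish at $w$ to orders $0$ and $2$. In suitable linear coordinates, $C$ is therefore
given near the origin by $z_2=z_1^3+\cdots$. The one-parameter subgroup $z_2=0$ meets $C$ with multiplicity $3$, so (ii)
is sharp as well. In general, (ii) is asymptotically sharp for large $d$, since some member of $|d\Theta|$ has
contact of order $\ge d^g-1$ with a given dense one-parameter subgroup. We do not know the exact maximal order of contact for $g\ge3$.
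\end{ex}

\begin{thebibliography}{99}

\bibitem{BB} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe and M. Tiba,
{\em Covering intervals with arithmetic progressions}, Acta Math. Hungar. {\bf 161} (2020).

\bibitem{CP} J. Caro and H. Pasten, {\em A Chabauty--Coleman bound for surfaces},
Invent. Math. {\bf 234} (2023).

\bibitem{Ca} J. W. S. Cassels, {\em Local fields}, Cambridge University Press, 1986.

\bibitem{Co} R. Coleman, {\em Effective Chabauty}, Duke Math. J. {\bf 52} (1985).

\bibitem{CV} R. B. Crittenden and C. L. Vanden Eynden, {\em Any $n$ arithmetic
progressions covering the first $2^n$ integers cover all integers}, Proc. Amer. Math. Soc.
{\bf 24} (1970).

\bibitem{FN} S. Fischler and M. Nakamaye, {\em Seshadri constants and interpolation on
commutative algebraic groups}, Ann. Inst. Fourier {\bf 64} (2014).

\bibitem{MP} V. O. Marcucci and G. P. Pirola, {\em Points of order two on theta divisors},
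arXiv:1202.1517.

\bibitem{Ma} D. W. Masser, {\em Interpolation on group varieties}, in: Approximations
diophantiennes et nombres transcendants, Progr. Math. {\bf 31}, Birkh\"auser, 1983.

\bibitem{MW} D. W. Masser and G. W\"ustholz, {\em Zero estimates on group varieties I},
Invent. Math. {\bf 64} (1981).

\bibitem{Mo} J.-C. Moreau, {\em D\'emonstrations g\'eom\'etriques de lemmes de z\'eros II},
in: Approximations diophantiennes et nombres transcendants, Progr. Math. {\bf 31},
Birkh\"auser, 1983.

\bibitem{Mu} D. Mumford, {\em Abelian varieties}, Oxford University Press, 1970.

\bibitem{Mu2} D. Mumford, {\em Tata lectures on theta II}, Progr. Math. {\bf 43},
Birkh\"auser, 1984.

\bibitem{Na} M. Nakamaye, {\em Multiplicity estimates on commutative algebraic groups},
J. Reine Angew. Math. {\bf 607} (2007).

\bibitem{Pa} G. Pareschi, {\em Torsion points on theta divisors and semihomogeneous vector
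bundles}, arXiv:2007.12252.

\bibitem{PP} G. Pareschi and M. Popa, {\em Regularity on abelian varieties I},
J. Amer. Math. Soc. {\bf 16} (2003).

\bibitem{PS} G. Pareschi and R. Salvati Manni, {\em $2$-torsion points on theta divisors},
arXiv:1907.07084.

\bibitem{Ph} P. Philippon, {\em Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs},
Bull. Soc. Math. France {\bf 114} (1986).

\bibitem{Se} J.-P. Serre, {\em Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

\bibitem{Sun} Z.-W. Sun, {\em Covering the integers by arithmetic sequences},
Acta Arith. {\bf 72} (1995).

\end{thebibliography}

\end{document}
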